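# The topological RN-AdS black holes cannot be overcharged at finite amplitude, with no stability assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gedanken experiments of Sorce–Wald type show that a nearly extremal RN-AdS black hole cannot be overcharged at second order, provided that it is linearly stable. Their higher-order extensions also presuppose a stationary final state. We remove both the truncation and the stability assumption. For spherical, planar and hyperbolic horizons in every dimension $n\ge4$, we prove the exact inequality $M\ge M_{\rm ext}(Q)$ for all perturbations below a fixed size, which does not shrink as extremality is approached. The infalling matter obeys only the null energy condition, no symmetry is imposed, and radiation may remain outside the black hole. For four-dimensional planar and hyperbolic black holes the inequality holds at any amplitude, as long as the two null hypersurfaces defining the experiment stay smooth. Equality occurs only for extremal RN-AdS data.

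## 1. Introduction

The weak cosmic censorship conjecture (WCCC) asserts that singularities formed in gravitational collapse are invisible from infinity [1]. A classical test is to try to push a black hole past extremality. Wald found that test particles cannot do this to an extremal Kerr–Newman black hole [2], whereas Hubeny found apparent violations for nearly extremal ones [3]. Sorce and Wald showed that these disappear when the second-order back-reaction is included [4]. Huang, Tian, Wu and Zhang extended that conclusion to RN-AdS black holes of all three topologies in $n\ge4$ dimensions [5]. They work to second order and assume the null energy condition and linear stability.

Later work has gone further in two directions. Wang and Jiang treated higher orders for the RN black hole [6], and Lu, Wu and Lü treated all orders for general stationary families by means of the second law [7]. Furugori, Yoshida and Yoshimura observed that the infalling matter creates a trapped surface, which a superextremal stationary solution cannot contain [8].

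All of these arguments take the late-time geometry, at least at first order, from a prescribed stationary family. In AdS this is a substantial assumption, because radiation is reflected back from infinity. For $n\ge5$, scalar-type mode stability of charged black holes was left open in [9], although there is numerical evidence for it [10]. Moreover, a perturbation carrying momentum along a planar horizon cannot settle to a static solution at all.

The geometric inequalities known to us do not fill this gap. Spinor methods give supersymmetric bounds [11,12], which these extremal black holes do not saturate. The AdS Penrose inequalities of [13,14] are uncharged, and the charged ones either concern graphs [15] or depend on solving a coupled elliptic system [16]. The recent preprints [17] treat, in four dimensions, the uncharged spherical AdS case and the charged asymptotically flat case.

In this paper we prove, with no assumption on the final state, that the experiment always gives

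$$M\ge M_{\rm ext}(Q)\tag{1}$$

in two regimes. The first covers all $n\ge4$ and all three topologies, in a fixed neighbourhood of the extremal solution. It contains the regime of [5], with no remainder term and no optimality condition. The second covers planar and hyperbolic black holes with $n=4$, with no smallness condition.

As in [8], the null energy condition is used only to fix the sign of an expansion. We then integrate the constraints along an ingoing null hypersurface. In four dimensions we adapt the argument of Ludvigsen, Vickers and Bergqvist [18]; see also [19], and [20] for null mass formulae with a cosmological constant. In higher dimensions the Gauss–Bonnet theorem is unavailable. There we prove that the second variation of the mass, which plays the role of the canonical energy [21], is positive enough to dominate all higher orders together.

Section 2 describes the experiment and the constraints. Section 3 derives the mass inequalities and the positivity of the second variation. Section 4 completes the proof of (1) and states the result, and Section 5 contains some remarks.

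## 2. The perturbed RN-AdS black holes

Put $m=n-2$ and $\nu=n-3$. We consider Einstein–Maxwell theory with extra charged matter,

$$G_{ab}+\Lambda g_{ab}=2F_{ac}F_b{}^c-\tfrac12g_{ab}F_{cd}F^{cd}+8\pi T_{ab},\qquad \Lambda=-\frac{m(m+1)}{2l^2}.$$

Let $(\Sigma,\mathring\gamma)$ be a closed connected $m$-manifold of constant sectional curvature $k\in\{1,0,-1\}$ and volume $\Omega$. We write $\langle\cdot\rangle$ for the average over $\Sigma$. Norms, $\nabla$ and $\operatorname{div}$ without a subscript refer to $\mathring\gamma$. The RN-AdS metric is

$$-f\,dv^2+2\,dv\,dr+r^2\mathring\gamma,\qquad f=\frac{P_q(r)-p}{r^\nu},\qquad P_q(r)=kr^\nu+\frac{q^2}{r^\nu}+\frac{r^{m+1}}{l^2},$$

where, as in [5],

$$p=\frac{16\pi M}{m\Omega},\qquad q=\sqrt{\frac2{m\nu}}\,E_0,\qquad E_0=\frac{4\pi Q}{\Omega}.\tag{2}$$

We assume $q\ne0$ when $k\ge0$. Then $P_q$ has a unique minimum on $r>0$, at the extremal radius $r_0(q)$. A horizon exists exactly when $p\ge p_{\rm ext}(q):=P_q(r_0)$, and this is the condition (1).

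A *gedanken experiment* is a solution of the full field equations with the following two properties.

1. There is a smooth outgoing null hypersurface $\mathcal H$ whose generators start, with zero expansion, from a cross-section of the unperturbed horizon. The tensor $T_{ab}$ satisfies the null energy condition on $\mathcal H$.
2. There is a smooth ingoing null hypersurface $\mathcal N$ running from a later constant-time cut of the conformal boundary to a common cross-section $S$ of $\mathcal H$ and $\mathcal N$. All the matter has crossed $\mathcal H$ before $S$, so that $T_{ab}$ and the electric current vanish on $\mathcal N$.

Let $L=\partial_s$ be an affine generator of $\mathcal N$, pointing outward and to the past, and let a prime denote $\partial_s$. Then $S$ is a graph $s=\omega(x)$ over $\Sigma$, and $\mathcal N=\{s\ge\omega\}$. The metric of the level sets of $s$ can be written as

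$$\gamma=r^2\,\mathring\gamma\,e^{H},\qquad \operatorname{tr}H=0.$$

Let $R$ be its scalar curvature, and let $\theta=mr'/r$ and $\sigma$ be the expansion and shear of $L$. Let $K$ be the outgoing future null normal of the level sets with $g(L,K)=2$, and let $\theta_K$ be its expansion. We define

$$\Theta=r^m\theta_K,\quad \zeta_A=\tfrac12g(\nabla^g_AL,K),\quad E=\tfrac12F(L,K),\quad \alpha_A=F(L,\partial_A),\quad B_{AB}=F(\partial_A,\partial_B).$$

The standard null constraint equations [22] then read

$$r''=-\frac rm\left(|\sigma|_\gamma^2+2|\alpha|_\gamma^2\right),\tag{3}$$

$$(r^mE)'=-r^m\operatorname{div}_\gamma\alpha,\qquad B'=d\alpha,\tag{4}$$

$$(r^m\zeta_A)'=r^m\left[\frac\nu m\partial_A\theta-(\operatorname{div}_\gamma\sigma)_A-2E\alpha_A+2\gamma^{BC}B_{AB}\alpha_C\right],\tag{5}$$

$$\Theta'=r^m\left[R+\frac{m(m+1)}{l^2}-2\operatorname{div}_\gamma\zeta-2|\zeta|_\gamma^2-2E^2-|B|_\gamma^2\right].\tag{6}$$

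They hold for the level sets of any affine parameter of $L$.

We impose the usual reflecting boundary conditions, with fixed boundary metric and no boundary magnetic field:

$$r-s\to0,\qquad H=O(s^{-m-1}),\qquad \alpha,\zeta=O(s^{-m}),\qquad B\to0.\tag{7}$$

These may be differentiated with $s\partial_s$ and $\nabla$. By (3), $s-r=O(s^{1-2m})$. Equations (4) and (6) then show that $\Theta-m(ks^\nu+s^{m+1}/l^2)$ converges uniformly on $\Sigma$. The total mass and charge are given by (2) with

$$p=\lim_{s\to\infty}\left(ks^\nu+\frac{s^{m+1}}{l^2}-\frac{\langle\Theta\rangle}m\right),\qquad E_0=\langle r^mE\rangle.\tag{8}$$

By the Gauss equation, this limit is the averaged leading coefficient of the electric Weyl tensor, so $M$ is the usual conserved mass [23]. The electric flux is the same through every cross-section of $\mathcal N$. From now on $p$ and $q$ refer to the perturbed solution.

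We also need the outgoing expansion of a graph $s=\omega$. Its null normal is $\tilde K=K-2\operatorname{grad}\omega+|d\omega|^2_\gamma L$, where the gradient is taken in the graph. Since $\nabla^g_LK=-2\gamma^{AB}\zeta_A\partial_B$, we have

$$\theta_{\tilde K}=\theta_K-4\gamma^{-1}(\zeta,d\omega)+\theta|d\omega|_\gamma^2-2\nabla^2_{\rm graph}\omega .$$

The last term integrates to zero, so

$$I[\omega]:=\frac1\Omega\int_{s=\omega}\theta_{\tilde K}\,dA=\Big\langle\Theta+r^m\left(\theta|d\omega|^2_\gamma-4\gamma^{-1}(\zeta,d\omega)\right)\Big\rangle_{s=\omega}.\tag{9}$$

## 3. Null energy condition and mass inequalities

By the Raychaudhuri equation and the null energy condition, the affine expansion of $\mathcal H$ does not increase. It vanishes initially, so

$$\theta_{\tilde K}\le0\ \text{ on }S,\qquad I[\omega]\le0.\tag{10}$$

This is the only property of the matter that we use.

### 3.1. An exact inequality in four dimensions

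Let $m=2$. By (3), $r-s$ is concave along each generator. It tends to zero, so $0<r\le s$. Put $\rho=\langle\omega^2\rangle^{1/2}$. On the cross-sections $s=\omega+t$ with $t\ge0$ we then have

$$\langle r^2\rangle\le\langle(\omega+t)^2\rangle\le(\rho+t)^2 .$$

Apply (6) to this foliation. The Gauss–Bonnet theorem gives $\langle r^2R\rangle=2k$, and the Cauchy–Schwarz inequality gives $\langle r^2E^2\rangle\ge q^2/\langle r^2\rangle$. Hence

$$\frac d{dt}I[\omega+t]\le2k+\frac6{l^2}\langle(\omega+t)^2\rangle-\frac{2q^2}{(\rho+t)^2}.\tag{11}$$

It follows that

$$k\langle\omega+t\rangle+\frac{\langle(\omega+t)^3\rangle}{l^2}+\frac{q^2}{\rho+t}-\frac12I[\omega+t]$$

is nondecreasing in $t$. By (7)–(9) its limit is $p$. Evaluating it at $t=0$, and using (10) and $\langle\omega^3\rangle\ge\rho^4/\langle\omega\rangle$, we obtain

$$p\ge P_q(\rho)+\big(\rho-\langle\omega\rangle\big)\left(\frac{\rho^3}{l^2\langle\omega\rangle}-k\right).\tag{12}$$

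### 3.2. Expansion of the mass in any dimension

Fix the integers $j=n+4$ and $N=3j+8$, and put $D=r^mE-E_0$. We measure the distance from the extremal solution of the same charge by

$$\Delta=\|\omega-r_0(q)\|_{C^N(\Sigma)}+\max_{i+i'\le N}\,\sup_{\mathcal N}\left|(s\partial_s)^i\nabla^{i'}\big(s^{m+1}H,\,s^m\alpha,\,s^m\zeta,\,D\big)\right|.\tag{13}$$

We let $q$ range over a compact set of admissible values and take $\Delta$ small. The positive constants $c$ and $C$ depend only on this set, $\Sigma$ and $l$.

Rescale lengths so that $r_0=1$, and write $\omega=1+w$. From now on $f=f(s)$ is the extremal metric function. Put $\Theta_0=ms^\nu f$, so that $\Theta_0(1)=\Theta_0'(1)=0$.

Extend $H$ and $\alpha$ to $s\ge\frac12$ with $C^N$ norms at most $C\Delta$, and extend the other fields by integrating (3)–(6) inward. This changes nothing on $\mathcal N$, and $\langle D\rangle=0$ on each level set. We collect the free data in

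$$u=(U,V),\qquad U=s^{(m+1)/2}(H,\alpha)\big|_{s\ge1},\qquad V=\big(\zeta|_{s=2},\,D|_{s=2},\,w\big).$$

Let $\|u\|_i$ be the $L^2$ Sobolev norm of order $i$. For $U$ it is formed with the derivatives $s\partial_s,\nabla$ and the measure $ds/s$, so it is the standard norm on a half-cylinder. Then $\|u\|_N\le C\Delta$. The number $a=\|u\|_j$ bounds four derivatives of $u$ pointwise.

Let $\zeta_1$ and $D_1$ agree with $\zeta$ and $D$ at $s=2$ and solve the linearized constraints

$$(s^m\zeta_1)'=-\tfrac12s^m\operatorname{div}H'-2E_0\alpha,\qquad D_1'=-s^{m-2}\operatorname{div}\alpha.\tag{14}$$

Let $\varrho$ be the decaying solution of

$$\varrho''=\frac sm\left(\tfrac14|H'|^2+2s^{-2}|\alpha|^2\right).$$

On $s\ge1$ we have $H,\alpha=O(as^{-(m+1)/2})$. Integrating (3), (4) and (5) in this order gives

$$\begin{aligned}
&\varrho=O(a^2s^{-m}), && s-r-\varrho=O(a^3s^{-m-1}),\qquad B=O(as^{(1-m)/2}),\\
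&D_1=O(as^{m/2-1}), && D-D_1=O(a^2),\\
&\zeta_1=O(as^{-(m+1)/2}), && \zeta-\zeta_1=O(a^2s^{-m}),
\end{aligned}\tag{15}$$

and likewise for the derivatives used below. The bounds on $D-D_1$ and $\zeta-\zeta_1$ hold because the nonlinear terms on the right of (4) and (5) are $O(a^2s^{-3/2})$, which is integrable.

The second variation of total scalar curvature at fixed volume [24] gives

$$\langle R(\mathring\gamma e^H)\rangle=km\nu-\mathcal S(H)+O(\|H\|^3_{C^2}),\qquad \mathcal S(H)=\Big\langle\tfrac14|\nabla H|^2-\tfrac12|\operatorname{div}H|^2+\tfrac k2|H|^2\Big\rangle.$$

Also $\langle r^mR\rangle=\langle r^{m-2}(R(\mathring\gamma e^H)+\nu(\nu-1)|d\ln r|^2_{\mathring\gamma e^H})\rangle$. We average (6), drop $-|B|^2_\gamma$ and use (15) to find

$$\langle\Theta\rangle'\le\Theta_0'-\Theta_0''\langle\varrho\rangle-s^{m-2}\mathcal S(H)-2\langle s^{m-2}|\zeta_1|^2+s^{-m}D_1^2\rangle+Ca^3s^{-2}.\tag{16}$$

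Next we expand (9) about $s=1$. By (6),

$$\Theta'(1)=\operatorname{div}\operatorname{div}H-2\operatorname{div}\zeta_1-4E_0D_1+O(a^2),\qquad \Theta''(1)=\Theta_0''(1)+O(a).$$

The higher $s$-derivatives in the Taylor remainders are bounded, and $w=O(a)$. Hence $I[\omega]=\langle\Theta(1)\rangle+J_\partial+O(a^3)$, where

$$J_\partial=\Big\langle m|\nabla w|^2-(\operatorname{div}H+2\zeta_1)\cdot\nabla w-4E_0D_1w+\tfrac12\Theta_0''w^2\Big\rangle_{s=1}.$$

From here on $\int$ means $\int_1^\infty ds$. We integrate (16), using $\int\Theta_0''\varrho=\int\Theta_0\varrho''$ and the limit $\langle\Theta\rangle-\Theta_0\to-m(p-p_{\rm ext})$. The result is

$$m\,(p-p_{\rm ext})\ge-I[\omega]+J-C\|u\|_j^3,\tag{17}$$

with the quadratic form

$$J=J_\partial+\int\Big[s^{m-2}\mathcal S(H)+\Big\langle\tfrac14s^mf|H'|^2+2s^{m-2}f|\alpha|^2+2s^{m-2}|\zeta_1|^2+2s^{-m}D_1^2\Big\rangle\Big].\tag{18}$$

### 3.3. Positivity of the quadratic form

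Put $\xi=s^{-\nu}$. The extremality condition $P_q'(1)=0$ gives

$$f=q^2(1-\xi)^2+\delta f_1,\qquad \delta=q^2-k=\frac{m+1}{\nu l^2}>0,\qquad f_1=\frac{\nu s^2+2\xi}{\nu+2}-1.\tag{19}$$

The function $f_1$ has a double zero at $s=1$, and it satisfies $d^2f_1/d\xi^2\ge2/\nu$ and $f_1''\ge2/3$ for $s\ge1$. Therefore

$$f_1\ge\frac{(1-\xi)^2}\nu,\qquad f_1\ge\frac{(s-1)^2}3.\tag{20}$$

Also $\frac12\Theta_0''(1)=m\nu(\nu q^2+\delta)$.

We decompose the fields on $\Sigma$ into scalar, vector and tensor types. These do not mix in (14) or (18).

*Vector and tensor types.* A vector-type $H$ is an infinitesimal diffeomorphism, so $\mathcal S(H)=0$. For transverse trace-free $H$, clearly $\mathcal S(H)\ge0$ when $k\ge0$. For $k=-1$ this follows from

$$0\le\tfrac12\langle|\nabla_AH_{BC}-\nabla_BH_{AC}|^2\rangle=\langle|\nabla H|^2-m|H|^2\rangle .$$

Co-closed one-forms, including harmonic ones, do not couple to $w$. So every term of $J$ is nonnegative in these sectors. The constant mode of $w$ contributes $\frac12\Theta_0''(1)\langle w\rangle^2$.

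*Scalar type.* Let $-\nabla^2Y=\mu Y$ with $\mu>0$ and $\langle Y^2\rangle=1$. Then $\mu\ge mk$, by the Lichnerowicz bound when $k=1$. Write the components along this mode as

$$H=\frac{2m\,h}{\mu-mk}\Big(\nabla\nabla Y+\frac\mu m\mathring\gamma Y\Big),\quad \zeta_1=-\nu z\nabla Y,\quad D_1=\sqrt{\tfrac{m\nu}2}\,\mu bY,\quad \alpha=\sqrt{\tfrac{m\nu}2}\,s^{1-\nu}b'\nabla Y,$$

where $h,z,b$ are functions of $s$. For this calculation $w$ denotes the coefficient of $Y$. With $\beta=\mu/(\mu-mk)>0$ one has

$$\operatorname{div}H=-2\nu h\nabla Y,\qquad\langle|H|^2\rangle=4m\nu\beta h^2,\qquad\mathcal S(H)=-\nu(\nu-1)\mu\beta h^2.$$

If $\mu=mk$, the tensor harmonic vanishes. In that case everything below holds with $h=0$ and with the terms containing $\beta$ omitted.

Put $y=\nu s(h+z)/m$. The second constraint in (14) is already solved, and the first becomes

$$(y/s)'=-\nu z/s+\nu q\xi^2b',\qquad\text{equivalently}\qquad y'=\nu\left(h-y/s+qs\xi^2b'\right).\tag{21}$$

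The mode contributes $m\nu J_\mu$ to $J$. By (19),

$$J_\mu=J^0+\delta\left(\beta\Gamma_h+\mu\Gamma_b+w^2\right),\qquad\Gamma_h=\int f_1s^mh'^2,\qquad\Gamma_b=\int f_1s^{1-\nu}b'^2,\tag{22}$$

where

$$\begin{aligned}
J^0={}&\int\Big[\beta q^2(1-\xi)^2s^mh'^2-\beta\mu\tfrac{\nu-1}ms^{\nu-1}h^2+\mu q^2(1-\xi)^2s^{1-\nu}b'^2+\tfrac{2\nu}m\mu s^{\nu-1}z^2+\mu^2s^{-m}b^2\Big]\\
&+\frac\mu\nu\left(w^2+2y(1)w\right)-2q\mu\,b(1)w+\nu q^2w^2 .
\end{aligned}$$

The $h^2$ term is negative for $n\ge5$, and the boundary terms are indefinite. We shall complete squares in two ways, and the same indefinite remainder will appear with opposite signs.

The first way is modelled on the Gibbons–Hull argument [11] and its null version [25], although no spinors are needed. Define

$$\varphi(s)=-\int_s^\infty\xi b',\qquad \eta=b-s^\nu\varphi,$$

$$X=q\Big((1-\xi)h'+\frac hs\Big),\qquad \tau=h-\frac ys+qs(1-\xi)\varphi'-q\varphi .$$

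Expanding the squares and using (21) gives four pointwise identities:

$$q^2(1-\xi)^2s^mh'^2=s^mX^2+(\nu-1)q^2s^{\nu-1}h^2-\left[q^2(s^\nu-1)h^2\right]',\tag{23}$$

$$s^{-m}b^2=s^{\nu-1}\varphi^2-\left[\xi\eta^2/\nu\right]',\tag{24}$$

$$s^{\nu-1}\Big(\tfrac{2\nu}mz^2-\tfrac{\nu-1}mh^2\Big)=s^{\nu-1}\Big(h-\frac ys\Big)^2+\frac{2qy\varphi'}s-\left[s^{\nu-2}y^2/\nu\right]',\tag{25}$$

$$\begin{aligned}
&s^{\nu-1}\Big(h-\frac ys\Big)^2+\frac{2qy\varphi'}s+q^2(1-\xi)^2s^{1-\nu}b'^2=s^{\nu-1}\tau^2+2s^\nu X\varphi-mq^2s^{\nu-1}\varphi^2\\
&\qquad\qquad+\left[2qs^{\nu-1}y\varphi-\nu q^2\varphi^2+(s^\nu-1)(q^2\varphi^2-2qh\varphi)\right]'.
\end{aligned}\tag{26}$$

In (26) the constraint is used in the form $(s^{\nu-1}y)'=\nu s^{\nu-1}h+\nu q\varphi'-s^{\nu-2}y$. By (7) and (14), $h,z,\varphi=O(s^{-m})$ and $b=O(1)$, so all four brackets vanish at infinity. Put

$$A_h=\int s^{\nu-1}h^2,\qquad A_\varphi=\int s^{\nu-1}\varphi^2,\qquad Z=(\nu-1)\beta A_h-m\mu A_\varphi .$$

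Since $\beta(q^2-\mu/m)=\beta\delta-\mu/m$, the identities give

$$\begin{aligned}
J^0={}&\int\Big[\beta s^m\Big(X+\frac{\mu\varphi}{\beta s}\Big)^2+\mu s^{\nu-1}\tau^2\Big]\\
&+\Big[\frac\mu\nu(y+w-\nu q\varphi)^2+\frac1\nu(\mu\eta-\nu qw)^2\Big]_{s=1}+\delta Z\ \ge\ \delta Z.
\end{aligned}\tag{27}$$

For the second way we eliminate the boundary values. Equation (21) and an integration by parts give

$$y(1)=\nu\int\frac zs-\nu q\int\xi^2b',\qquad b(1)=\nu\int s^{-m}b-\int\xi b'.$$

Using (23) and $\int s^{-m}=1/\nu$, we obtain

$$\begin{aligned}
J^0={}&\beta\int s^mX^2+\beta(\nu-1)\Big(q^2-\frac\mu m\Big)A_h+\int s^{-m}(\mu b-\nu qw)^2\\
&+\frac{2\nu\mu}m\int s^{\nu-1}\Big(z+\frac{m\xi w}{2\nu}\Big)^2+\mu W-\frac{m\mu}{2\nu^2}w^2,
\end{aligned}\tag{28}$$

where

$$W=\int s^{1-\nu}\Big(q(1-\xi)b'+\frac ws\Big)^2 .$$

Adding a constant to $b$ does not change $\varphi$. Hence (24) implies $\int s^{-m}(\mu b-\nu qw)^2\ge\mu^2A_\varphi$, and (28) yields

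$$J^0\ge-\frac\mu mZ+\mu\Big(W-\frac m{2\nu^2}w^2\Big).\tag{29}$$

Let $\kappa=\mu/(\mu+m\delta)\in(0,1)$. We add (27) and (29) with weights $\kappa$ and $1-\kappa$. The term $Z$ cancels, and (22) becomes

$$\frac{J_\mu}\delta\ge\beta\Gamma_h+\mu\Gamma_b+\kappa mW+\Big(1-\frac{\kappa m^2}{2\nu^2}\Big)w^2.\tag{30}$$

Because $\mu\ge mk$, we have $\mu=\kappa(\mu+m\delta)\ge\kappa mq^2$. Write $e=q(1-\xi)b'$. Using (20) and minimizing over $e$ at each point gives

$$\mu\Gamma_b+\kappa mW\ge\kappa m\int s^{1-\nu}\Big[\frac{e^2}\nu+\Big(e+\frac ws\Big)^2\Big]\ge\kappa w^2\int s^{-m}=\frac\kappa\nu w^2 .$$

Finally, $1+\frac1\nu-\frac{m^2}{2\nu^2}=\frac{m(\nu-1)}{2\nu^2}\ge0$. Therefore

$$J_\mu\ge\delta\left[\beta\Gamma_h+(1-\kappa)w^2\right]\ge0\tag{31}$$

for every dimension, topology and mode.

*A lower bound in norm.* Equations (31) and (30) give

$$\beta\Gamma_h\le CJ_\mu,\qquad w^2+\mu\Gamma_b\le C(1+\mu)J_\mu .$$

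Integrating by parts with $((s-1)s^m)'\ge s^m$ gives the Hardy inequality $\int s^mh^2\le4\int(s-1)^2s^mh'^2$. Together with (20), it gives $\beta A_h\le\beta\int s^mh^2\le CJ_\mu$. Then (28) implies

$$\mu^2\int s^{-m}b^2+\mu\int s^{\nu-1}z^2\le C(1+\mu)^2J_\mu .$$

In the other sectors the corresponding bounds follow directly from (18), (20) and the Hardy inequality, with no factor $1+\mu$. Summing over all modes, we find that $CJ$ bounds

$$\int\Big[s^m\|H\|^2+(s-1)^2\big(s^m\|H'\|^2+s^{m-2}\|\alpha\|^2\big)+s^{m-2}\|\zeta_1\|^2+s^{-m}\|D_1\|^2\Big]+\|w\|^2,$$

where the norms are Sobolev norms of order $-2$ on $\Sigma$. On $2\le s\le3$, equations (14) then bound $\zeta_1'$ and $D_1'$ at order $-3$. This controls the values of $\zeta_1$ and $D_1$ at $s=2$. Writing $\chi=1-1/s$, we conclude that

$$J\ge c\,\|u\|_*^2,\qquad\|u\|_*^2:=\int\frac1s\|\chi U\|^2_{H^{-3}(\Sigma)}+\|V\|^2_{H^{-3}(\Sigma)}.\tag{32}$$

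## 4. Gedanken experiment at finite amplitude

The norm in (32) is weaker than the one in the cubic term of (17), and it degenerates at the extremal horizon. Interpolation overcomes both defects. Since $\chi+s\chi'=1$ and $\chi(1)=0$,

$$\int\frac1s\langle|U|^2\rangle=\int\frac1s\big\langle\chi U\cdot(U-2sU')\big\rangle .$$

The duality between $H^{-3}(\Sigma)$ and $H^3(\Sigma)$ therefore gives $\|u\|_0^2\le C\|u\|_*\|u\|_4$.

For $u\ne0$ put $t=\|u\|_0/\|u\|_N\le1$. The Sobolev interpolation inequality $\|u\|_i\le Ct^{1-i/N}\|u\|_N$ gives

$$\|u\|_*^2\ge c\,t^{2+8/N}\|u\|_N^2,\qquad\|u\|_j^3\le C\,t^{3-3j/N}\|u\|_N^3 .$$

The two exponents of $t$ agree because $N=3j+8$. Hence $\|u\|_j^3\le C\Delta\|u\|_*^2$. Inserting this and (32) into (17), we obtain

$$m\,(p-p_{\rm ext})\ge-I[\omega]+(c-C\Delta)\,\|u\|_*^2.\tag{33}$$

By (10), $p\ge p_{\rm ext}$ whenever $\Delta$ is below a fixed constant. If equality holds, then $u=0$. Equations (3)–(5) give $r=s$ and $\zeta=D=B=0$. By (6), $\Theta-\Theta_0$ is then independent of $s$. It is nonpositive by (10) and has zero average by (8), so it vanishes. Thus the data are exactly extremal.

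For $n=4$ we can use (12) instead. We have $\rho\ge\langle\omega\rangle$ and $\Omega\rho^2\ge\operatorname{Area}(S)$. So the last term of (12) is nonnegative if $\operatorname{Area}(S)\ge k\Omega l^2$, which is automatic for $k\le0$. Then $p\ge P_q(\rho)\ge p_{\rm ext}$.

Equality here forces $\omega\equiv r_0$ and saturates (11). This gives $r=s$, $\zeta=B=0$ and $r^2E=E_0$. Equations (3) and (7) give $H=\alpha=0$, and $\Theta=\Theta_0$ follows as before.

We have proved the following.

**Theorem.** *Consider a gedanken experiment as defined in Section 2, with the boundary conditions (7), total mass $M$ and total charge $Q$, where $Q\neq0$ if $k\ge0$.*

*(a) Let $n\ge4$ and $k\in\{1,0,-1\}$. For each compact set of such charges there is $\Delta_0>0$, depending only on that set, $\Sigma$ and $l$, such that $\Delta\le\Delta_0$ implies $M\ge M_{\rm ext}(Q)$. Here $\Delta$ is defined by (13).*

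*(b) Let $n=4$. If $k\in\{0,-1\}$, then $M\ge M_{\rm ext}(Q)$ with no restriction on $\Delta$. The same holds for $k=1$ if $\operatorname{Area}(S)\ge\Omega l^2$.*

*In both cases, equality holds only if the data on $\mathcal N$ are those of the extremal RN-AdS black hole and $S$ is a cross-section of its horizon.*

To compare with [5], take a background with horizon radius $r_h=(1+\epsilon)r_0$ and a perturbation of amplitude $\lambda$. As a joint expansion in these parameters presupposes, let the family be smooth in $(\epsilon,\lambda)$ up to $\epsilon=0$ on a finite interval of advanced time, with the fall-off (7).

In the background, $\mathcal H$ is the horizon and $\mathcal N$ is a surface of constant $v$. Both remain smooth for small $\lambda$, and $\Delta=O(\epsilon+|\lambda|)$. Part (a) then gives

$$\min_{r>0}\big[P_{q(\epsilon,\lambda)}(r)-p(\epsilon,\lambda)\big]\le0$$

for all sufficiently small $\epsilon\ge0$ and $\lambda$, with no relation required between them. The left side is the function called $g(\lambda)$ in [5], where it was shown to be nonpositive up to cubic terms under the stability assumption. Violations of Hubeny type are therefore excluded at every order and at finite $\lambda$.

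## 5. Concluding remarks

We have shown that the gedanken experiment for RN-AdS black holes needs neither a truncated expansion nor an assumption about the final state. Once the matter has crossed the horizon, the constraints on a single ingoing null hypersurface force $M\ge M_{\rm ext}(Q)$. The inequality is strict whenever the data there differ from the extremal ones. The negative cosmological constant enters the positivity proof through $\delta>0$, which allows (27) and (29) to be combined with positive weights.

The result has three limitations. For $n\ge5$, and for small spherical black holes with $n=4$, the amplitude is restricted by a constant $\Delta_0$ that we have not computed. Large perturbations may produce caustics on $\mathcal H$ or $\mathcal N$, and these are not treated. Finally, like other gedanken experiments, the theorem excludes overcharging as a way of violating the WCCC but does not prove the conjecture itself.
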